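\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{A Short Proof That Oriented Paths with Few Direction Flips\\ Are Tournament Anti-Sidorenko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An oriented path with $k$ edges is \emph{tournament anti-Sidorenko (TAS)} if no tournament contains it with homomorphism density above $2^{-k}$. Its internal sources and sinks are called \emph{direction flips}. Chen and Lin showed that a path with $r$ direction flips is TAS once $k\ge1665r+1454$. We give an elementary proof that $k\ge 8r+1$ is enough. The proof follows two quadratic forms along the path and uses nothing beyond the Cauchy--Schwarz inequality. A separate refinement shows that the optimal proportion of flips is $1/2-2/\pi^2$.
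\end{abstract}

\section{Introduction}

A \emph{homomorphism} between two graphs, or two oriented graphs, is a map of vertices that takes edges to edges and respects directions when these are present. The \emph{homomorphism density} $t(H,G)$ is the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. Sidorenko~\cite{Sid} conjectured that $t(H,G)\ge t(K_2,G)^{|E(H)|}$ for all undirected graphs $H$ and $G$ with $H$ bipartite; a counterexample has recently been announced~\cite{OAI}.

When the host is a \emph{tournament}, that is, an orientation of a complete graph, randomness can maximize a density instead of minimizing it. The following property was studied by Fox, Himwich, Mani and Zhou~\cite{FHMZ}.

\begin{definition}
We call an oriented graph $H$ \emph{tournament anti-Sidorenko (TAS)} when the inequality $t(H,T)\le2^{-|E(H)|}$ holds for all tournaments $T$.
\end{definition}

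For $\vec x\in\{-1,1\}^k$, let $P_k(\vec x)$ be the path $v_0v_1\cdots v_k$ whose $i$-th edge points towards $v_i$ if $x_i=1$ and towards $v_{i-1}$ if $x_i=-1$. Its \emph{direction flips} are the vertices $v_i$ with $1\le i<k$ and $x_i\ne x_{i+1}$.

Paths without flips are TAS by a theorem of Sah, Sawhney and Zhao~\cite{SSZ}. The same statement for one flip and $k\ge3$ was conjectured by He, Mani, Nie, Tung and Wei~\cite{HMNTW}, who verified it up to $k=7$, and was proved by Chen, Clemen and Noel~\cite{CCN}. Chen and Lin~\cite{CL} then allowed $r$ flips in arbitrary positions, provided that $k\ge1665r+1454$. They expand the density over families of even intervals and distinguish two regimes according to the variance of the degrees. Small variance is handled by a perturbation argument. Large variance is handled by the Krein--Rutman theorem, a resolvent computation and a decomposition at the flips.

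We prove their theorem, with smaller constants, by one direct computation that applies to every finite tournament.

\begin{theorem}\label{thm:main}
Let $r\ge0$ and $k\ge8r+1$ be integers. Every oriented path with $k$ edges and $r$ direction flips is tournament anti-Sidorenko. In particular, this holds when $k\ge1665r+1454$.
\end{theorem}

Following~\cite{CL}, write $f(k)$ for the largest $m\le k$ such that all $k$-edge oriented paths with fewer than $m$ flips are TAS. Theorem~\ref{thm:main} can be restated as follows.

\begin{corollary}
We have $f(k)\ge\lceil k/8\rceil$ for all $k\ge1$.
\end{corollary}

Chen and Lin asked whether $f(k)/k$ converges. In Section~\ref{sec:concluding} we state a refinement that answers this question. It plays no part in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix a tournament $T$. We write $\E$ for the average over independent uniformly random vertices of $T$. Real functions on $V(T)$ carry the inner product $\langle\ph,\psi\rangle=\E_v\,\ph(v)\psi(v)$, so the constant function $\one$ has norm $1$. In subscripts we shorten $\pm1$ to $\pm$.

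As in~\cite{GKLV,GIKK,HMNTW,CL}, we split the adjacency matrix into a constant part and a skew-symmetric part. Put $c(v,w)=1$ if $v\to w$, $c(v,w)=-1$ if $w\to v$, and $c(v,v)=0$. Define
\[
 (C\ph)(w)=\E_v\,\ph(v)c(v,w),\qquad K_\pm\ph=\langle\ph,\one\rangle\one\pm C\ph .
\]
Given $\vec x\in\{-1,1\}^k$, let $\ph_0=\one$ and $\ph_i=K_{x_i}\ph_{i-1}$ for $1\le i\le k$. Then
\begin{equation}\label{eq:density}
 2^k\,t(P_k(\vec x),T)\le\E_{w_0,\dots,w_k}\prod_{i=1}^k\bigl(1+x_ic(w_{i-1},w_i)\bigr)=\langle\ph_k,\one\rangle,
\end{equation}
because the product is never negative and equals $2^k$ when $v_i\mapsto w_i$ is a homomorphism.

Skew-symmetry gives $\langle C\ph,\psi\rangle=-\langle\ph,C\psi\rangle$, and in particular $C\ph\perp\ph$. We need one more standard fact.

\begin{lemma}\label{lem:norm}
Every function $\ph$ satisfies $\|C\ph\|^2\le\frac12\|\ph\|^2$.
\end{lemma}

\begin{proof}
Let $\psi=C\ph$ and $D(v,w)=\ph(v)\psi(w)-\ph(w)\psi(v)$. Since $\psi\perp\ph$, we have $\E D^2=2\|\ph\|^2\|\psi\|^2$. As $|c|\le1$, the Cauchy--Schwarz inequality gives $2\|\psi\|^2=\E[cD]\le\sqrt2\,\|\ph\|\|\psi\|$.
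\end{proof}

Set
\[
 u=C\one,\qquad \delta=\|u\|^2 .
\]
Thus $u\perp\one$ and $0\le\delta\le\frac12$. The number $\delta$ is the normalized variance of the degrees, called $d_1$ in~\cite{CL}.

Section~\ref{sec:step} estimates the effect of adding one edge to the path, and Section~\ref{sec:proof} multiplies these estimates to prove Theorem~\ref{thm:main}. Section~\ref{sec:concluding} and the appendix concern the optimal constant.

\section{The One-Edge Estimate}\label{sec:step}

We attach a quadratic form to each of the two directions:
\[
 Q_\pm(\ph)=\|\ph\|^2\mp2\langle\ph,\one\rangle\langle\ph,u\rangle .
\]
Measured by these forms, keeping the direction gains a factor $1-\delta$, and changing it costs at most a factor $1+7\delta$.

\begin{lemma}\label{lem:step}
For every function $\ph$ and every $\eps\in\{-1,1\}$,
\begin{enumerate}
\item[(i)] $Q_\eps(\ph)\ge(1-\delta)\langle\ph,\one\rangle^2$;
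\item[(ii)] $Q_\eps(K_\eps\ph)\le(1-\delta)\,Q_\eps(\ph)$;
\item[(iii)] $Q_\eps(K_\eps\ph)\le(1+7\delta)\,Q_{-\eps}(\ph)$.
\end{enumerate}
\end{lemma}

Following a quadratic quantity edge by edge is the method of Sah, Sawhney and Zhao~\cite{SSZ}, who use a degree-weighted sum of squares for paths without flips. Using one form for each mode and paying a factor at each switch is the average dwell-time argument of control theory; see Hespanha and Morse~\cite{HM}. What we add is the choice of $Q_\pm$, whose square can be completed in two useful ways.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Replacing $C$ by $-C$ exchanges the two signs, so we may take $\eps=1$. Write $\ph=m\one+g$ with $g\perp\one$, and put
\[
 b=\langle g,u\rangle,\qquad R=\|g\|^2-b^2 .
\]
The inequality $b^2\le\delta\|g\|^2$ shows that $R\ge0$ and $(1-\delta)b^2\le\delta R$. Completing the square in $Q_\pm(\ph)=m^2\mp2mb+\|g\|^2$, first in $g$ and then in $m$, gives
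\begin{align}
 Q_\pm(\ph)&=(1-\delta)m^2+\|g\mp mu\|^2,\label{eq:first}\\
 Q_\pm(\ph)&=(m\mp b)^2+R.\label{eq:second}
\end{align}
Part (i) follows from~\eqref{eq:first}.

Let $h=C(g+b\one)=Cg+bu$. Then $\langle h,\one\rangle=-\langle g,u\rangle=-b$, so $h+b\one\perp\one$. By Lemma~\ref{lem:norm},
\[
 \|h+b\one\|^2=\|h\|^2-b^2\le\tfrac12\bigl(\|g\|^2+b^2\bigr)-b^2=R/2 .
\]
Now
\[
 K_+\ph=m\one+mu+Cg=(m-b)\one+(m-b)u+(h+b\one),
\]
so applying~\eqref{eq:first} to $K_+\ph$ yields
\begin{equation}\label{eq:key}
 Q_+(K_+\ph)=(1-\delta)(m-b)^2+\|h+b\one\|^2\le(1-\delta)(m-b)^2+R/2 .
\end{equation}
Since $\frac12\le1-\delta$, comparison with~\eqref{eq:second} proves (ii).

For (iii), we use $|m-b|\le|m+b|+2|b|$, then $(1-\delta)b^2\le\delta R$, and then Cauchy--Schwarz:
\[
 (1-\delta)(m-b)^2\le\Bigl(\sqrt{1-\delta}\,|m+b|+\sqrt{8\delta}\,\sqrt{R/2}\Bigr)^2\le(1+7\delta)\bigl((m+b)^2+R/2\bigr).
\]
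Hence~\eqref{eq:key} is at most $(1+7\delta)\bigl((m+b)^2+R\bigr)$, which equals $(1+7\delta)Q_-(\ph)$ by~\eqref{eq:second}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_k(\vec x)$ have $r$ direction flips, and let $T$ be any tournament. Consider the numbers $Q_{x_i}(\ph_i)$ for $1\le i\le k$. The first is $Q_{x_1}(\one+x_1u)=1-\delta$. By Lemma~\ref{lem:step}, $Q_{x_{i+1}}(\ph_{i+1})$ is at most $(1+7\delta)Q_{x_i}(\ph_i)$ at the $r$ flips $v_i$, and at most $(1-\delta)Q_{x_i}(\ph_i)$ at the other $k-1-r$ internal vertices. Together with part (i) of that lemma, this gives
\[
 \langle\ph_k,\one\rangle^2\le\frac{Q_{x_k}(\ph_k)}{1-\delta}\le(1-\delta)^{k-1-r}(1+7\delta)^r\le e^{-\delta(k-1-8r)}\le1 .
\]
By~\eqref{eq:density}, $t(P_k(\vec x),T)\le2^{-k}$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

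The forms $Q_\pm$ were chosen to keep the proof short. With a finer pair of forms, and the known sharp version of Lemma~\ref{lem:norm}, the same scheme reaches the optimal proportion of flips. The details are in Appendix~\ref{app:sharp}.

\begin{theorem}\label{thm:sharp}
Let $k>r\ge0$ and $\kappa=\frac12-\frac2{\pi^2}=0.2973\ldots$.
\begin{enumerate}
\item[(i)] If $r\le\kappa(k-1)$, then every $k$-edge oriented path with $r$ flips is TAS.
\item[(ii)] If $r\ge\kappa(k-1)+10$, then a $k$-edge oriented path whose flips are $v_1,\dots,v_r$ is not TAS.
\end{enumerate}
Consequently $f(k)=\kappa k+O(1)$.
\end{theorem}

Thus $f(k)/k$ converges to $\kappa$, which settles both the question and the problem at the end of~\cite{CL}. We do not know the bounded term.

\begin{problem}
Find $f(k)$ exactly for all sufficiently large $k$.
\end{problem}

\section*{Declaration on the use of AI}
The arguments and the text of this paper were produced by an AI system. No proof relies on a computer calculation.

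\begin{thebibliography}{99}

\bibitem{CCN} H.~Chen, F.~C.~Clemen and J.~A.~Noel. On tournament anti-Sidorenko orientations of trees. arXiv:2605.14138, 2026.

\bibitem{CL} H.~Chen and Y.~Lin. Oriented paths with few direction flips are tournament anti-Sidorenko. arXiv:2609.14655, 2026.

\bibitem{FHMZ} J.~Fox, Z.~Himwich, N.~Mani and Y.~Zhou. Variations on Sidorenko's conjecture in tournaments. arXiv:2402.08418, 2024.

\bibitem{GIKK} A.~Grzesik, D.~Il'kovi\v{c}, B.~Kielak and D.~Kr\'al'. Quasirandom-forcing orientations of cycles. \emph{SIAM J. Discrete Math.} 37, 2023. arXiv:2212.09343.

\bibitem{GKLV} A.~Grzesik, D.~Kr\'al', L.~M.~Lov\'asz and J.~Volec. Cycles of a given length in tournaments. \emph{J. Combin. Theory Ser. B} 158, 2023. arXiv:2008.06577.

\bibitem{HMNTW} X.~He, N.~Mani, J.~Nie, N.~Tung and F.~Wei. New Sidorenko-type inequalities in tournaments. arXiv:2512.11222, 2025.

\bibitem{HM} J.~P.~Hespanha and A.~S.~Morse. Stability of switched systems with average dwell-time. In \emph{Proc. 38th IEEE Conference on Decision and Control}, 1999.

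\bibitem{OAI} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{SSZ} A.~Sah, M.~Sawhney and Y.~Zhao. Paths of given length in tournaments. \emph{Comb. Theory} 3, 2023. arXiv:2012.00262.

\bibitem{Sid} A.~Sidorenko. A correlation inequality for bipartite graphs. \emph{Graphs Combin.} 9:201--204, 1993.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Nothing in this appendix is needed for Theorem~\ref{thm:main}. We keep the notation of Section~\ref{sec:prelim} and put $a=4/\pi^2$, so that $\kappa=(1-a)/2$.

\subsection{Paths below the threshold}

We use the following result of Grzesik, Il'kovi\v{c}, Kielak and Kr\'al'.

\begin{theorem}[{\cite[Proposition~2.3]{GIKK}}; Proposition~3 in the arXiv version]
Let $U\colon[0,1]^2\to[-\frac12,\frac12]$ be measurable with $U(v,w)=-U(w,v)$. Then the square of the integral operator with kernel $U$ has spectral radius at most $1/\pi^2$.
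\end{theorem}

Applied to the step function defined by $c/2$, it bounds the eigenvalues of $C^*C=-C^2$ by $a$. Hence $\|C\ph\|^2\le a\|\ph\|^2$ for all $\ph$, and $\delta\le a$. If $\delta=0$, then every $\ph_i$ equals $\one$ and~\eqref{eq:density} is the desired bound. So assume $\delta>0$, and set
\[
 s=1+\frac{\delta}{1+a},\qquad \tau=as,\qquad \rho_+=\frac1s,\qquad \rho_-=1+\frac\delta{1-a}.
\]
From $\delta\le a<0.41$ we get $s<1.3$ and $as^2<0.7$. In particular, $\tau<\rho_+<1<s<\rho_-$.

Let $X$ be the span of $\one,C^2\one,C^4\one,\dots$, and let $Y=CX$. The operator $C$ maps each of these spaces into the other, and $X\perp Y$ because odd powers of $C$ are skew-symmetric. Every $\ph\in X\oplus Y$ is uniquely of the form $m\one+q+p$ with $q\in X$, $q\perp\one$ and $p\in Y$. Define
\[
 F_\pm(\ph)=m^2+s\|q\|^2+\tau^{-1}\|p\mp mu\|^2 .
\]

\begin{lemma}\label{lem:sharp}
For $\ph\in X\oplus Y$ and $\eps,\sigma\in\{-1,1\}$, we have $F_\eps(K_\eps\ph)\le\rho_\sigma^2F_{\sigma\eps}(\ph)$.
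\end{lemma}

\begin{proof}
As before, we may take $\eps=1$. Write $\rho=\rho_\sigma$ and $b=\langle p,u\rangle$. The three components of $K_+\ph$ are $(m-b)\one$, $Cp+b\one$ and $mu+Cq$. Therefore
\begin{align*}
 F_+(K_+\ph)&=(m-b)^2+s\bigl(\|Cp\|^2-b^2\bigr)+\tau^{-1}\|C(q+b\one)\|^2\\
 &\le(m-b)^2+\tau\|p\|^2+s^{-1}\|q\|^2-(s-s^{-1})b^2 .
\end{align*}
Since $s>1$ and $s^{-1}\le\rho^2s$, it suffices to prove
\begin{equation}\label{eq:reduced}
 (m-b)^2+\tau\|p\|^2\le\rho^2\bigl(m^2+\tau^{-1}\|p-\sigma mu\|^2\bigr).
\end{equation}
Write $p-\sigma mu=z\sqrt{\tau/\delta}\,u+p_0$ with $p_0\perp u$. Then~\eqref{eq:reduced} becomes
\[
 \left|M\begin{pmatrix}m\\z\end{pmatrix}\right|^2+\tau\|p_0\|^2\le\rho^2\bigl(m^2+z^2+\tau^{-1}\|p_0\|^2\bigr),\qquad
 M=\begin{pmatrix}1-\sigma\delta&-\sqrt{\tau\delta}\\-\sqrt{\tau\delta}&-\sigma\tau\end{pmatrix}.
\]
As $\tau<\rho$, we only need the eigenvalues of the symmetric matrix $M$ to lie in $[-\rho,\rho]$. Its characteristic polynomial $\chi(\xi)=(\xi-1)(\xi+\sigma\tau)+\sigma\delta\xi$ is negative at $-\sigma\tau\in(-\rho,\rho)$, so it remains to check that $\chi(\pm\rho)\ge0$.

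If $\sigma=-1$, then $\delta=(1-a)(\rho-1)$, and
\[
 \chi(\rho)=a(\rho-1)(\rho-s)>0,\qquad \chi(-\rho)=(\rho+1)(\rho+\tau)+\delta\rho>0 .
\]
If $\sigma=1$, then $\rho=1/s$ and $\delta=(1+a)(s-1)$, and
\[
 s^2\chi(\rho)=(s-1)^2(1-\tau)>0,\qquad s^2\chi(-\rho)=(1+s)(1-as^2)-\delta s>0.3-0.11s>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
All the $\ph_i$ lie in $X\oplus Y$, and $F_{x_1}(\ph_1)=1$. Bernoulli's inequality gives $\rho_-\le s^{(1+a)/(1-a)}$. Applying Lemma~\ref{lem:sharp} at each internal vertex, we obtain
\[
 \langle\ph_k,\one\rangle\le F_{x_k}(\ph_k)^{1/2}\le\rho_+^{\,k-1-r}\rho_-^{\,r}\le s^{\,r/\kappa-(k-1)}\le1,
\]
and~\eqref{eq:density} completes the proof.
\end{proof}

\subsection{Paths above the threshold}

The host will be a small perturbation of the limit of the carousel tournaments, which also arise in the cycle problem of~\cite{GKLV}. A path made of one alternating and one directed stretch is used for a different purpose in~\cite[Section~6]{CL}, following~\cite{HMNTW}.

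\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
For $0<\eta<\frac12$ and $v,w\in[0,1]$, let
\[
 c(v,w)=(1-2\eta)\operatorname{sgn}\bigl(\sin2\pi(w-v)\bigr)+\eta(\cos2\pi w-\cos2\pi v).
\]
This function is antisymmetric and $|c|\le1$. Define $C$, $u$, $\delta$ and $\ph_i$ as in Section~\ref{sec:prelim}, now averaging over $[0,1]$. Choose independent uniform points $w_1,\dots,w_n\in[0,1]$, and orient the pairs independently, with $i\to j$ having probability $(1+c(w_i,w_j))/2$. The expected density of $P_k(\vec x)$ in this random tournament tends to $2^{-k}\langle\ph_k,\one\rangle$ as $n\to\infty$. It is therefore enough to find $\eta$ with $\langle\ph_k,\one\rangle>1$.

Here $u(w)=\eta\cos2\pi w$ and $\delta=\eta^2/2$. With $\tilde u(w)=\eta\sin2\pi w$ and $\theta=2(1-2\eta)/\pi$, integration gives $Cu=\theta\tilde u-\delta\one$ and $C\tilde u=-\theta u$. Put $\sigma_i=x_ix_{i+1}$. Then $\ph_i=m_i\one+x_iy_iu+z_i\tilde u$, where $(m_1,y_1,z_1)=(1,1,0)$ and
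\[
 m_{i+1}=m_i-\delta\sigma_iy_i,\qquad y_{i+1}=m_i-\theta z_i,\qquad z_{i+1}=\theta\sigma_iy_i .
\]
Let $\eta\to0$ with the path fixed. Then $m_i\to1$ and $y_i\to\bar y_i$, where $\bar y_1=\bar y_2=1$ and $\bar y_{i+2}=1-a\sigma_i\bar y_i$. By induction, $|\bar y_i|\le1/(1-a)$.

For $1\le i<k$, set $d_i=\bar y_i-1/(1+a\sigma_i)$. We have $|d_i|\le2/(1-a)$, and $|d_{i+2}|=a|d_i|$ whenever $\sigma_{i+2}=\sigma_i$. For our path, $\sigma_i=-1$ when $i\le r$ and $\sigma_i=1$ when $i>r$. The numbers $|d_i|$ thus split into at most four geometric progressions of ratio $a$, and $\sum_i|d_i|\le8/(1-a)^2$. Hence
\[
 \lim_{\eta\to0}\frac{m_k-1}{\delta}=-\sum_{i=1}^{k-1}\sigma_i\bar y_i\ge\frac r{1-a}-\frac{k-1-r}{1+a}-\frac8{(1-a)^2}=\frac{2\bigl(r-\kappa(k-1)\bigr)}{1-a^2}-\frac8{(1-a)^2}.
\]
This is positive, since $r-\kappa(k-1)\ge10>4(1+a)/(1-a)$. So $\langle\ph_k,\one\rangle=m_k>1$ for all sufficiently small $\eta$.
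\end{proof}

\end{document}
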